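\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Unconditional well-posedness for gZK]{The sharp threshold for unconditional well-posedness of the 2D generalized Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask in which Sobolev spaces the initial value problem
\[
u_t+\partial_x\Delta u+u^ku_x=0,\qquad u(0)=u_0,\qquad (x,y)\in\R^2,
\]
has exactly one solution in the sense of distributions. For every integer $k\ge3$ we prove that it is locally well-posed, with uniqueness in the whole of $C([0,T];H^s(\R^2))$, if and only if $s\ge1-2/k$. In particular, uniqueness holds at the scaling-critical index, for data of any size and with no auxiliary space. For $0\le s<1-2/k$, every datum has infinitely many solutions, and solutions are dense in $C([0,T];H^s(\R^2))$. For $k=2$ we prove unconditional well-posedness for all $s\ge1/4$.
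\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem (IVP) for the generalized Zakharov-Kuznetsov (gZK) equation in the plane,
\begin{equation}\label{IVP}
\begin{cases}
u_t+\partial_x\Delta u+u^ku_x=0,\qquad (x,y)\in\R^2,\quad t>0,\\
u(x,y,0)=u_0(x,y),
\end{cases}
\end{equation}
with $u$ real and $k\ge2$ an integer. The case $k=1$ is the plasma model of Zakharov and Kuznetsov \cite{ZK}, and solutions independent of $y$ solve the generalized Korteweg-de Vries (KdV) equation.

Our goal is well-posedness in the unconditional sense of Kato \cite{Ka}, in which uniqueness is asserted among all solutions with the regularity of the datum. By a \emph{weak solution} on $[0,T]$ we mean a weakly continuous map $u:[0,T]\to L^2(\R^2)$ such that $u^{k+1}$ is locally integrable in $(0,T)\times\R^2$ and
\[
u_t+\partial_x\Delta u+\tfrac1{k+1}\partial_x(u^{k+1})=0
\]
there, in the sense of distributions. Local integrability is what makes the last term a distribution. It is automatic if $u$ is bounded in $H^s$ with $s\ge1-2/(k+1)$.

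We first review what is known. The equation is invariant under $u\mapsto\lambda^{2/k}u(\lambda x,\lambda y,\lambda^3t)$, so its critical Sobolev index is $s_c(k)=1-2/k$. Following work of Faminskii \cite{Fa} on $k=1$ and of Biagioni and Linares \cite{BL} on $k=2$, Linares and Pastor \cite{LP0,LP} proved local well-posedness in $H^s$ for $s>3/4$ if $2\le k\le7$, and for $s>1-3/(2k-4)$ if $k\ge8$. They also showed that the flow is not uniformly continuous at $s=s_c(k)$. Farah, Linares and Pastor \cite{FLP} reached $s>s_c(k)$ for $k>8$. Ribaud and Vento \cite{RV} did so for $k\ge4$, and obtained $s>5/12$ for $k=3$ and $s>1/4$ for $k=2$. The endpoints are due to Gr\"unrock \cite{Gr}, who treated $\dot H^{s_c(k)}$ and the critical Besov spaces for $k\ge3$, and to Kinoshita \cite{Ki}, who treated $H^{1/4}$ for $k=2$ and showed that the flow is not $C^3$ below it. Thus the existence theory extends down to
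\[
s_*(k)=\max\{1/4,\;1-2/k\}.
\]

All these theorems are proved by contraction, and they give uniqueness only in an auxiliary space of functions that already obey dispersive estimates. The energy method gives unconditional uniqueness for $s>2$, and we know of no such result for \eqref{IVP} below the energy space. On the line, unconditional uniqueness was proved for KdV in $L^2$ by Zhou \cite{Zh}, and for modified KdV in $H^s$ by Molinet, Pilod and Vento \cite{MPV} ($s>1/3$) and by Kwon, Oh and Yoon \cite{KOY} ($s>1/4$). These indices are well above scaling.

Our first result removes the auxiliary spaces in the whole range $s\ge s_*(k)$.

\begin{theorem}\label{thm1}
Let $k\ge2$, $s\ge s_*(k)$ and $u_0\in H^s(\R^2)$.
\begin{itemize}
\item[(i)] For every $T>0$, the IVP \eqref{IVP} has at most one weak solution in $C([0,T];H^s(\R^2))$.
\item[(ii)] For some $T>0$ such a solution exists, and it depends real-analytically on the datum in a neighborhood of $u_0$. If $s>s_*(k)$, one can take $T=T(\|u_0\|_{H^s})$.
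\end{itemize}
\end{theorem}

The new part is (i). Part (ii) is essentially contained in \cite{Gr,Ki}, and we include its proof because it follows in a few lines from our estimates. By (i), the solutions of \cite[Theorems 1.1 and 1.2]{LP}, and the global solutions of \cite{LP,FLP}, are the only weak solutions with their data in $C([0,T];H^{s_*(k)})$.

Continuity in time is used only to control high frequencies. With $P_K$ the dyadic projections, we actually prove the following.

\begin{theorem}\label{thm2}
For each $k\ge2$ there is $\ep>0$ with the following property. Any datum has at most one weak solution $u$ on $[0,T]$ that is bounded in $H^{s_*(k)}$ and satisfies, for some $N_0$,
\begin{equation}\label{tail}
\sup_{0\le t\le T}\sum_{K>N_0}K^{2s_*(k)}\|P_Ku(t)\|_{L^2}^2\le\ep^2 .
\end{equation}
In particular, weak solutions are unique in $L^\infty(0,T;H^s)$ if $s>s_*(k)$, and also if $k=2$ and $s=1/4$.
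\end{theorem}

The proof has two stages. In the first, we differentiate in time a space-time norm of the free evolution of $P_Ku(t)$. This bounds the integral of $|u|^{k+1}$ by a small multiple of itself plus known quantities, and yields decay of $P_K(u^{k+1})$ in $L^1$. In the second, we count the time intervals needed for $P_{\le N}u$ to behave like a free wave on each of them. The first stage shows that this number is $O(N^{41/20})$. A multilinear estimate, with a gain of order $21/10$ for interactions from high to low frequencies, then forces it to equal one.

The multilinear estimate combines smoothing and maximal function estimates as in Kenig, Ponce and Vega \cite{KPV} and \cite{LP,RV,Gr}, in the space $V^2$ used by Koch and Tataru \cite{KT}. Time intervals that depend on the frequency were used by Koch and Tzvetkov \cite{KTz}, and the counting is similar in spirit to Dodson's long-time Strichartz estimates \cite{Do}.

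We now turn to the range below scaling, where uniqueness fails for every datum.

\begin{theorem}\label{thm3}
Let $k\ge3$, $0\le s<1-2/k$ and $T>0$.
\begin{itemize}
\item[(i)] Given $\bar u\in C([0,T];H^s(\R^2))$ and $\delta>0$, there is a weak solution $u\in C([0,T];H^s(\R^2))$ with
\[
u(0)=\bar u(0),\qquad u(T)=\bar u(T),\qquad \sup_{0\le t\le T}\|u(t)-\bar u(t)\|_{H^s}\le\delta .
\]
\item[(ii)] There is a nonzero weak solution $u\in C([0,T];H^s(\R^2))\cap L^{k+1}([0,T]\times\R^2)$ with $u(0)=0$.
\end{itemize}
\end{theorem}

Part (ii) shows that the failure is not caused by a lack of integrability at infinity or at $t=0$. Theorems \ref{thm1} and \ref{thm3} together give the exact threshold.

\begin{corollary}
Let $k\ge3$. The IVP \eqref{IVP} is unconditionally locally well-posed in $H^s(\R^2)$ if and only if $s\ge1-2/k$.
\end{corollary}

Theorem \ref{thm3} is proved by convex integration, with strict subsolutions as in De Lellis and Sz\'ekelyhidi \cite{DS}. The perturbations are small, tall bumps that move very fast and are present for a small fraction of the time. Ideas of this kind come from the work of Buckmaster and V\'icol \cite{BV}, Modena and Sattig \cite{MS}, Cheskidov and Luo \cite{CL}, and Bru\`e, Colombo and Kumar \cite{BCK} on fluid and transport equations. Christ \cite{Ch} constructed nonunique solutions of the periodic cubic Schr\"odinger equation whose nonlinearity is defined by a limiting procedure. For our solutions, $u^{k+1}$ is a locally integrable function.

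Two questions are not settled here. For $k\ge3$ we do not know whether \eqref{tail} can be dropped from Theorem \ref{thm2}, and for $k=2$ we make no claim about $s<1/4$.

Section \ref{linear} contains the linear and multilinear estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{unique}, and Theorem \ref{thm3} in Section \ref{nonunique}, which is independent of the other two.

\medskip
\noindent{\bf Notation.} We put $p=k+1$ and $\sigma=s_*(k)$. Multiplying $u$ by a constant, we write the equation as
\begin{equation}\label{eq}
u_t+\partial_x\Delta u+\partial_xf=0,\qquad f=u^p .
\end{equation}
We write $\la z\ra=1+|z|$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\R^2)}$. A subscript $J$ in a mixed norm means that $t$ ranges over $J$.

In Sections \ref{linear} and \ref{unique}, the letters $K,L,N$ denote numbers in $\{1,2,4,\dots\}$. Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. The operator $P_{\le N}$ has symbol $\varphi(\zeta/N)$, where $\zeta=(\xi,\eta)$. We set $P_{>N}=1-P_{\le N}$, $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $u_N=P_Nu$. A function \emph{has frequency $N$} if its Fourier transform is supported in the support of the symbol of $P_N$. In these two sections, implicit constants depend only on $k$ and on fixed exponents, while $C_u$ may also depend on the solution.

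\section{Preliminary results}\label{linear}

Let $U(t)=e^{-t\partial_x\Delta}$, with symbol $e^{it\xi|\zeta|^2}$. Let $G_N(t)$ be the kernel of $U(t)\widetilde P_N$, where $\widetilde P_1=P_{\le2}$ and, for $N\ge2$, $\widetilde P_N$ has symbol $\varphi(\zeta/2N)-\varphi(4\zeta/N)$. Thus $\widetilde P_N$ fixes functions of frequency $N$.

\begin{lemma}[Decay]\label{decay}
For $|t|\le1$,
\begin{equation}\label{kernel}
|G_N(t,x,y)|\lesssim N^2\la N^3t\ra^{-5/6}.
\end{equation}
If moreover $|x|\ge100N^2|t|$, then $|G_N(t,x,y)|\lesssim N^2\la Nx\ra^{-2}$.
\end{lemma}

\begin{proof}
The second bound follows by integrating by parts in $\xi$. The first is trivial for $N=1$. For $N\ge2$, rescale to the unit annulus and put $\xi=(a+b)/2$, $\eta=\sqrt3(a-b)/2$, as in \cite{GH}. Then $\xi|\zeta|^2=(a^3+b^3)/2$. After a partition of unity, the amplitude is supported where $|a|\gtrsim1$ or where $|b|\gtrsim1$. Each piece of the kernel is then the convolution of an $L^1$ function with a product of two one-dimensional oscillatory integrals. By van der Corput's lemma, one is $O(\la t\ra^{-1/2})$ and the other is $O(\la t\ra^{-1/3})$.
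\end{proof}

\begin{lemma}[Smoothing, Strichartz and maximal function estimates]\label{lin}
Let $g$ have frequency $N$, with $\|g\|_2=1$, and let $J$ be an interval with $|J|\le1$. Then
\begin{align}
\|U(t)g\|_{L^\infty_xL^2_{yJ}}&\lesssim N^{-1},\label{smooth}\\
\|U(t)g\|_{L^{12/5}_JL^\infty_{xy}}&\lesssim N^{-1/4},\label{str}\\
\|U(t)g\|_{L^r_xL^\infty_{yJ}}&\lesssim N^{1-1/r}\qquad(r>12/5),\label{max}\\
\|U(t)g\|_{L^2_xL^\infty_{yJ}}&\lesssim N^{3/4}(N^{-3}+|J|)^{1/12}.\label{max2}
\end{align}
\end{lemma}

\begin{proof}
For $N\ge2$, \eqref{smooth} is Faminskii's estimate \cite[Theorem 2.2]{Fa}. It follows from Plancherel's theorem in $(y,t)$, since $\partial_\xi(\xi|\zeta|^2)\ge|\zeta|^2$. For $N=1$ it follows from Bernstein's inequality. The others come from the $TT^*$ argument. For \eqref{str}, use $|G_N|\lesssim N^{-1/2}|t|^{-5/6}$ and the Hardy-Littlewood-Sobolev inequality. For the last two, Lemma \ref{decay} gives
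\[
\sup_{y\in\R,\ |t|\le|J|}|G_N(t,x,y)|\lesssim N^2\la Nx\ra^{-5/6}{\bf1}_{\{|x|\le100N^2|J|\}}+N^2\la Nx\ra^{-2}.
\]
This function has norm $O(N^{2-2/r})$ in $L^{r/2}_x$ if $r>12/5$, and norm $O(N\la N^3|J|\ra^{1/6})$ in $L^1_x$. Now apply Young's inequality in $x$.
\end{proof}

For a right-continuous $v:J\to L^2$, let
\[
|v|_J=\sup_{t_0<\dots<t_n}\Big(\sum_j\|U(-t_j)v(t_j)-U(-t_{j-1})v(t_{j-1})\|_2^2\Big)^{1/2},
\qquad \|v\|_{V(J)}=|v|_J+\sup_J\|v(t)\|_2,
\]
where the $t_j$ range over $J$. The seminorm $|v|_J$ increases with $J$ and is subadditive over adjacent closed intervals. We use the embedding $V^2\subset U^q$ for $q>2$; see \cite{KT} and \cite[Section 2]{HHK}. It says that $v$ is a linear combination, with coefficients of $\ell^1$ norm $O(\|v\|_{V(J)})$, of functions $\sum_j{\bf1}_{J_j}(t)U(t)g_j$, where the intervals $J_j$ are disjoint and $\sum_j\|g_j\|_2^q\le1$.

It follows that an estimate for free waves in $L^a_xL^b_{yJ}$ or $L^a_JL^b_{xy}$, with $\min(a,b)>2$, holds for general $v$ with $\|g\|_2$ replaced by $\|v\|_{V(J)}$. This applies to \eqref{str}. It also applies to the estimates obtained from \eqref{smooth} and \eqref{max} or \eqref{max2} by H\"older's inequality. So for $v$ of frequency $N$, $0<\theta<1$ and $r>12/5$,
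\begin{align}
\|v\|_{L^{r/\theta}_xL^{2/(1-\theta)}_{yJ}}&\lesssim N^{2\theta-1-\theta/r}\|v\|_{V(J)},\label{mix}\\
\|v\|_{L^{2/\theta}_xL^{2/(1-\theta)}_{yJ}}&\lesssim N^{7\theta/4-1}(N^{-3}+|J|)^{\theta/12}\|v\|_{V(J)}.\label{mix2}
\end{align}

We write $\cI F(t)=-\int_0^tU(t-t')\partial_xF(t')\,dt'$. Note that $|P_K\cI F|_J$ depends only on the restriction of $F$ to $J$, and that by Bernstein's inequality
\begin{equation}\label{triv}
|P_K\cI F|_J\lesssim K^2\int_J\|P_KF(t)\|_1\,dt .
\end{equation}

\begin{proposition}[Multilinear estimate]\label{multi}
There is $\kappa=\kappa(k)>0$ such that the following holds. Let $|J|\le1$, let $v_i$ have frequency $N_i$ for $1\le i\le p$, and put $L=\max_iN_i$ and $\rho=K/L$. Then
\begin{equation}\label{ML}
K^\sigma|P_K\cI(v_1\cdots v_p)|_J\lesssim\big(\rho^{21/10}+\rho^{1/2}|J|\big)\prod_{i=1}^p\Big(\frac{N_i}L\Big)^\kappa N_i^\sigma\|v_i\|_{V(J)} .
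\end{equation}
The left side vanishes if $K>4pL$.
\end{proposition}

\begin{proof}
The last claim follows from the Fourier supports. Assume that $L=N_1\ge\dots\ge N_p$ and $\|v_i\|_{V(J)}=N_i^{-\sigma}$. By duality in $\ell^2L^2$, it suffices to bound
\[
\Lambda=K^{1+\sigma}\Big|\int_J\int_{\R^2}v_0v_1\cdots v_p\Big|,\qquad v_0=K^{-1}\partial_xP_K\sum_j{\bf1}_{[t_{j-1},t_j)}U(t)g_j,
\]
where $\sum_j\|g_j\|_2^2=1$. The function $v_0$ has frequency $K$, and $\|v_0\|_{V(J)}\lesssim1$.

We apply H\"older's inequality, placing $v_i$ in $L^{r_i/\theta_i}_xL^{2/(1-\theta_i)}_{yJ}$. This requires $\sum_i\theta_i=k$ and $\sum_i\theta_i/r_i=1$, with sums over $0\le i\le p$. Two of the $k+2$ functions will have $\theta_i=\nu$, where $\nu>0$ is small, and the others $\theta_i=1-2\nu/k$. If $k=2$, we take all $r_i=2$ and use \eqref{mix2}. If $k\ge3$, we use \eqref{mix}.

The result is a product $K^{e_0}\prod_{i\ge1}N_i^{e_i}$, multiplied when $k=2$ by factors $(N^{-3}+|J|)^{\theta_i/12}\lesssim1$, one for each function. The exponents $e_i$ add up to $k-2-k\sigma$ if $k\ge3$, and to $1/2-2\sigma$ if $k=2$. Both numbers are zero, so the product equals $\rho^{e_0}\prod_{i\ge2}(N_i/L)^{e_i}$.

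\emph{Case 1: $K\ge L/8$.} Then $\rho\sim1$. Take $\theta_0=\theta_1=\nu$ and all $r_i=k$. As $\nu\to0$, each $e_i$ with $i\ge2$ tends to $1/k$, and \eqref{ML} follows.

\emph{Case 2: $K<L/8$.} Now $\Lambda=0$ unless $N_2\gtrsim L$. Take $\theta_1=\theta_2=\nu$.

If $k\ge3$, let $r_0=5$, and let the other $r_i$ be equal and such that $\sum\theta_i/r_i=1$. As $\nu\to0$, their common value tends to $5(k-1)/4\ge5/2$, which exceeds $12/5$. Moreover
\[
e_0\to2+\sigma-\frac15>\frac{21}{10},\qquad e_i\to\frac2k-\frac4{5(k-1)}>0\quad(i\ge3).
\]
This gives \eqref{ML}.

If $k=2$, then $e_0=2-7\nu/4$ and $e_3=1/2-7\nu/4$. We keep the time factor of $v_3$. With $\vartheta=(1-\nu)/12$, and since $L^{-3}\le\rho^3$,
\[
(N_3^{-3}+|J|)^\vartheta\le(L/N_3)^{1/4}(\rho^3+|J|)^\vartheta\lesssim(L/N_3)^{1/4}\rho^{3\vartheta/2}\big(1+\rho^{-3/2}|J|\big).
\]
As $\nu\to0$, we have $e_0+3\vartheta/2\to17/8$ and $e_3-1/4\to1/4$. Again \eqref{ML} follows.
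\end{proof}

Given $s\ge\sigma$ and a frequency $N_*$, define the weights
\[
w_K=K^\sigma(K/N_*)^{\kappa/2}\quad(K\le N_*),\qquad w_K=K^\sigma(K/N_*)^{s-\sigma}\quad(K\ge N_*).
\]
Let $I=[0,T]$ with $T\le1$. For $q\in\{2,\infty\}$, let $X^q$ be the Banach space of functions $u=\sum_Ku_K$ with $u_K\in C(I;L^2)$ and
\[
\|u\|_{X^q}=\big\|\big(w_K\|u_K\|_{V(I)}\big)_K\big\|_{\ell^q}<\infty .
\]
Then $X^2\subset C(I;H^s)$. Also $X^q\subset L^p(I\times\R^2)$. Indeed, if $\|u_K\|_{V(I)}\le K^{-\sigma}$, then \eqref{str} and Bernstein's inequality give
\[
\int_I\|u_K\|_p^p\le\sup_I\|u_K\|_2^2\int_I\|u_K\|_\infty^{k-1}\lesssim K^{-3\sigma-1/4+(k-2)(1-\sigma)}\le K^{-1/4}.
\]

\begin{corollary}\label{cor}
There is $C_1=C_1(k,s)$, independent of $N_*$, such that for $T\le T_0(k,s,N_*)$ and $q\in\{2,\infty\}$,
\[
\|\cI(u^{(1)}\cdots u^{(p)})\|_{X^q}\le C_1\prod_{j=1}^p\|u^{(j)}\|_{X^q}.
\]
\end{corollary}

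\begin{proof}
Expand each factor dyadically; the product converges in $L^1(I\times\R^2)$. The terms with largest frequency $L<N_*$ are finite in number and contribute at most $C(N_*)T\prod_j\|u^{(j)}\|_{X^q}$. For $L\ge N_*$ and $N\le L$ we have $(N/L)^{\kappa/2}N^\sigma\le w_N$, and therefore
\begin{equation}\label{env}
\sum_{N\le L}(N/L)^\kappa N^\sigma\|u_N\|_{V(I)}\lesssim\sup_{N\le L}w_N\|u_N\|_{V(I)} .
\end{equation}
Also $w_KK^{-\sigma}\lesssim w_LL^{-\sigma}$ for $K\le4pL$. By \eqref{ML}, the contribution of the remaining terms to $w_K\|P_K\cI(\cdots)\|_{V(I)}$ is at most a constant times
\[
\sum_{i=1}^p\ \sum_{L\ge K/4p}(K/L)^{1/2}\,w_L\|u^{(i)}_L\|_{V(I)}\prod_{j\ne i}\|u^{(j)}\|_{X^\infty}.
\]
Young's inequality for sequences completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{unique}

We begin with an estimate for the linear equation with a source in $L^1$. Its point is that the source is weighted by the size of the solution \emph{at the same time}. This will allow us to sum over frequencies at the critical regularity.

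\begin{lemma}\label{lyap}
Let $J=[a,b]$ with $|J|\le1$. Let $z\in C(J;L^2)$ solve $z_t+\partial_x\Delta z=F+H$, where $F\in L^1(J;L^1)$, $H\in L^1(J;L^2)$, and $z,F,H$ have frequency $K$. Let $2\le q,r<\infty$ and $\vartheta=1-2/r$, and assume that $(q+1)\vartheta>12/5$. Then
\[
\int_J\|z\|_r^q\,dt\lesssim K^{q\vartheta-3}\Big(\la K^3|J|\ra^\ell D^q+K\int_J\|z(t)\|_2^{q-1}\|F(t)\|_1\,dt\Big),
\]
where $\ell=\max\{0,1-5q\vartheta/12\}$ and $D=\sup_J\|z\|_2+\int_J\|H\|_2\,dt$.
\end{lemma}

\begin{proof}
The map $t\mapsto U(-t)z(t)$ is absolutely continuous in $L^2$. Since $z$ has frequency $K$, the function
\[
\Phi(t)=\int_t^b\|U(\tau-t)z(t)\|_r^q\,d\tau
\]
is absolutely continuous too, and for almost every $t$,
\begin{equation}\label{dPhi}
\Phi'(t)\le-\|z(t)\|_r^q+q\int_0^{b-t}\|U(\tau)z(t)\|_r^{q-1}\big(\|U(\tau)F(t)\|_r+\|U(\tau)H(t)\|_r\big)\,d\tau .
\end{equation}

Let $g$ have frequency $K$, with $\|g\|_2=1$, and put $h(\tau)=K^{-1}\|U(\tau)g\|_\infty$. Then $\|U(\tau)g\|_r\le(Kh)^\vartheta$ and $h\lesssim1$, and $\int_0^1h^{12/5}\lesssim K^{-3}$ by \eqref{str}. By H\"older's inequality,
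\[
\int_0^{|J|}\|U(\tau)g\|_r^q\,d\tau\lesssim K^{q\vartheta-3}\la K^3|J|\ra^\ell .
\]
This bounds $\Phi(a)$ and, with H\"older's inequality again, the contribution of $H$ to \eqref{dPhi}.

Next put $e(\tau)=\la K^3\tau\ra^{-5/12}$. Interpolating \eqref{kernel} with $\|U(\tau)F\|_2\lesssim K\|F\|_1$ gives $\|U(\tau)F\|_r\lesssim K^{1+\vartheta}e^{2\vartheta}\|F\|_1$. Since $(q+1)\vartheta>12/5$,
\[
\int_0^1h^{(q-1)\vartheta}e^{2\vartheta}\,d\tau\le\int_0^1\big(h^{(q+1)\vartheta}+e^{(q+1)\vartheta}\big)\,d\tau\lesssim K^{-3}.
\]
So $F$ contributes $O(K^{q\vartheta-2}\|z(t)\|_2^{q-1}\|F(t)\|_1)$ to \eqref{dPhi}. Integrate over $J$ and use $\Phi(b)=0$.
\end{proof}

\begin{proposition}\label{Lp}
Let $I$ be a compact interval with $|I|\le1$, and let $z:I\to H^\sigma$ be a weakly continuous solution of $z_t+\partial_x\Delta z=F+H$. Assume that
\[
\|z\|_{L^\infty_IH^\sigma}+\|H\|_{L^\infty_IH^{\sigma-2}}\le B,\qquad \sup_I\sum_{K>N}K^{2\sigma}\|z_K(t)\|_2^2\le\delta^2,
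\]
and that $\|F_K(t)\|_1\le K\phi(t)$ for all $K>N$, where $\phi\in L^1(I)$. Then
\begin{equation}\label{Lp1}
\int_I\|P_{>N}z\|_p^p\,dt\lesssim B^p+\delta^k\|\phi\|_{L^1}.
\end{equation}
If $H=0$, then
\begin{align}
\int_I\|P_{>N}z\|_p^p\,dt&\lesssim N^{-1}B^p+\delta^k\|\phi\|_{L^1},\label{Lp2}\\
\int_I\|z_K\|_{2k}^k\,dt&\lesssim K^{-1/2}B^k+\delta^{k-1}K^\sigma\|\phi\|_{L^1}\qquad(K>N).\label{Lp3}
\end{align}
\end{proposition}

\begin{proof}
To estimate $z_K$, we divide $I$ into $K^2$ equal intervals $J$ in the general case, and take $J=I$ when $H=0$. In both cases,
\[
D=\sup_J\|z_K\|_2+\int_J\|H_K\|_2\,dt\lesssim K^{-\sigma}B .
\]

\emph{The case $k\ge3$.} Here $k\sigma=k-2$ and $\sigma\ge1/3$. Define $r$ by $\vartheta=1-2/r=0.49$. Then $r<4\le p$, and the embedding $B^{2/r-2/p}_{r,p}(\R^2)\subset L^p(\R^2)$ (see \cite{Fr}) gives
\[
\|P_{>N}z\|_p^p\lesssim\sum_{K>N}K^{p(1-\vartheta)-2}\|z_K\|_r^p .
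\]
We apply Lemma \ref{lyap} with $q=p$, for which $(q+1)\vartheta\ge2.45$ and $\ell<1/5$. Since $p-5-p\sigma=-2-\sigma$, we obtain
\[
K^{p(1-\vartheta)-2}\int_J\|z_K\|_r^p\,dt\lesssim K^{-2-\sigma}\la K^3|J|\ra^{1/5}B^p+\int_J\big(K^\sigma\|z_K(t)\|_2\big)^k\phi(t)\,dt .
\]
Summed over $J$, the first term is $O(K^{1/5-\sigma}B^p)$ in general, and $O(K^{-1}B^p)$ if $H=0$. The second terms sum over $J$ and $K$ to at most $\delta^k\|\phi\|_{L^1}$, because $k\ge2$. This proves \eqref{Lp1} and \eqref{Lp2}. Estimate \eqref{Lp3} is Lemma \ref{lyap} with $(q,r)=(k,2k)$, for which $(q+1)\vartheta\ge8/3$ and $\ell\le1/6$.

\emph{The case $k=2$.} Here $\sigma=1/4$. By Duhamel's formula on each $J$, \eqref{kernel} and \eqref{str},
\begin{equation}\label{k2}
K^{-1/2}\|z_K(t)\|_\infty\lesssim d_K(t)+\int_I|t-t'|^{-5/6}\phi(t')\,dt',\qquad \int_Jd_K\lesssim K^{-1}|J|^{7/12}B,
\end{equation}
where $d_K$ accounts for the initial value on $J$ and for $H_K$. Thus $\int_Id_K\lesssim K^{-1/6}B$ in general, and $\int_Id_K\lesssim K^{-1}B$ if $H=0$. The convolution in \eqref{k2} does not depend on $K$, and its norm in $L^1(I)$ is $O(\|\phi\|_{L^1})$. Finally,
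\begin{align*}
\|P_{>N}z\|_3^3&\lesssim\sum_{K_1\ge K_2\ge K_3>N}\|z_{K_1}\|_2\|z_{K_2}\|_2\|z_{K_3}\|_\infty\\
&\lesssim\Big(\sum_{K>N}K^{1/2}\|z_K\|_2^2\Big)\sup_{K>N}K^{-1/2}\|z_K\|_\infty ,
\end{align*}
and $\|z_K\|_4^2\le\|z_K\|_2\|z_K\|_\infty$. The three estimates follow by inserting \eqref{k2} and integrating.
\end{proof}

In the next three propositions, $u$ is a weak solution of \eqref{eq} on $I=[0,T]$, with $T\le1$. We assume that $\|u(t)\|_{H^\sigma}\le A$ on $I$ and that \eqref{tail} holds, with $\ep$ small in terms of $k$ alone.

\begin{proposition}\label{global}
We have $u\in L^p(I\times\R^2)$.
\end{proposition}

\begin{proof}
Fix a compact interval $I'\subset(0,T)$, and let $\mu(r)$ be the integral of $|u|^p$ over $I'\times B_r$, where $B_r$ is the disc of radius $r$ about the origin. It is finite by the definition of a weak solution. For $r\ge1$ and $0<\rho\le1$, choose $\chi\in C_c^\infty(B_{r+\rho})$ with $0\le\chi\le1$, $\chi=1$ on $B_r$, and $|\partial^\alpha\chi|\lesssim\rho^{-|\alpha|}$. Then $z=\chi u$ solves the equation of Proposition \ref{Lp} with
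\[
F=-\partial_x(\chi f)+\chi_xf,\qquad H=[\partial_x\Delta,\chi]u .
\]

The commutator is a differential operator of order two, so we may take $B\lesssim\rho^{-4}A$. If $K\ge1/\rho$, then $\|F_K(t)\|_1\lesssim K\|f(t)\|_{L^1(B_{r+\rho})}$. Moreover, $\|[P_K,\chi]u\|_2\lesssim(K\rho)^{-1}A$. Hence we may take $\delta=2\ep$ for some $N\le C_u\rho^{-1/(1-\sigma)}$ with $N\ge\max(N_0,1/\rho)$. Since $\|P_{\le N}z\|_p\lesssim NA$, estimate \eqref{Lp1} gives
\[
\mu(r)\le C\ep^k\mu(r+\rho)+C_u\rho^{-M}\le\tfrac12\mu(r+\rho)+C_u\rho^{-M}.
\]
Here $M=M(k)$, and $C_u$ is independent of $r$, $\rho$ and $I'$.

Choose $\tau<1$ with $\tau^M>1/2$, and iterate with the steps $\rho_j=(1-\tau)\tau^j$, $j\ge0$. Their sum is $1$ and $\mu(r+1)<\infty$, so $\mu(r)\le C_u\sum_j2^{-j}\rho_j^{-M}$. This bound is finite and independent of $r$ and $I'$.
\end{proof}

Consequently $f\in L^1(I\times\R^2)$, each $U(-t)u_K(t)$ is absolutely continuous on $I$, and $u_K=U(t)u_K(0)+P_K\cI f$.

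\begin{proposition}\label{fdecay}
For every $K$, $\int_I\|P_Kf\|_1\,dt\le C_uK^{1/20-\sigma}$.
\end{proposition}

\begin{proof}
Let $m(N)$ be the norm of $f-(P_{\le N}u)^p$ in $L^1(I\times\R^2)$, and put
\[
M(N)=\max_{K\le N}K^{\sigma-1/20}m(K).
\]
Fix a power of two $\Gamma\ge4p$. If $K>N\ge\Gamma$, then $P_K(P_{\le N/\Gamma}u)^p=0$, so
\[
\|P_Kf(t)\|_1\lesssim\|f(t)-(P_{\le N/\Gamma}u(t))^p\|_1 .
\]
It therefore suffices to show that $M$ is bounded.

Let $N\ge\max(N_0,\Gamma)$. By the last inequality, Proposition \ref{Lp} applies to $u$ with $H=0$, $\delta=\ep$ and $\|\phi\|_{L^1}\lesssim m(N/\Gamma)$. From \eqref{Lp2},
\[
\int_I\|P_{>N}u\|_p^p\,dt\le C_uN^{-1}+C\ep^kN^{1/20-\sigma}M(N).
\]
In the same way, \eqref{Lp3} with $K/2$ in place of $N$ gives, for $\max(N_0,\Gamma)<K\le N$,
\[
\int_I\|u_K\|_{2k}^k\,dt\le C_uK^{-1/2}+C\ep^{k-1}K^{1/20}M(N).
\]
We take $k$th roots and sum, using Bernstein's inequality for the finitely many smaller $K$. This yields
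\[
\int_I\|P_{\le N}u\|_{2k}^k\,dt\le C_u+C\ep^{k-1}N^{1/20}M(N).
\]
Now $|f-(P_{\le N}u)^p|\lesssim|P_{>N}u|^p+|P_{>N}u||P_{\le N}u|^k$, and $\|P_{>N}u(t)\|_2\lesssim\ep N^{-\sigma}$. Hence
\[
N^{\sigma-1/20}m(N)\le C_u+C\ep^kM(N).
\]
After enlarging $C_u$, this holds for all $N$. Thus $M(N)\le C_u+C\ep^kM(N)$, and $M(N)\le2C_u$.
\end{proof}

We now use the weights $w_K$ with $s=\sigma$. By \eqref{tail}, every sufficiently large $N_*$ satisfies
\begin{equation}\label{Nstar}
w_K\|u_K(t)\|_2\le\ep\qquad\text{for all $K$ and all $t\in I$.}
\end{equation}

\begin{proposition}\label{count}
Assume \eqref{Nstar}. After decreasing $T$, we have $\|u\|_{X^\infty}\le2\ep$.
\end{proposition}

\begin{proof}
Call a closed interval $J\subset I$ \emph{$N$-good} if $K^\sigma|u_K|_J\le\ep$ for all $K\le N$. Since $w_K\le K^\sigma$, it suffices to show that $I$ is $N$-good for every $N$. By \eqref{triv}, we may decrease $T$ so that
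\begin{equation}\label{low}
K^\sigma|u_K|_I<\ep\qquad\text{for }K<4pN_* .
\end{equation}

For each $N$, divide $I$ from left to right into $N$-good intervals, making each as long as possible. Let $n(N)$ be their number. By \eqref{triv} and subadditivity, $|u_K|_J$ depends continuously on the endpoints of $J$. So on each of these intervals but the last, $K^\sigma|u_K|_J=\ep$ for some $K\le N$. By \eqref{triv} and Proposition \ref{fdecay},
\begin{equation}\label{apriori}
n(N)\le1+C\ep^{-1}\sum_{K\le N}K^{2+\sigma}\int_I\|P_Kf\|_1\,dt\le C_uN^{41/20}.
\end{equation}

Write $f=\sum_Lf^L$, where $f^L$ is the sum of the products $u_{N_1}\cdots u_{N_p}$ with $\max_iN_i=L$. The series converges in $L^1(I\times\R^2)$ by Proposition \ref{global}. If $K\ge4pN_*$, only terms with $L\ge K/4p\ge N_*$ contribute to $P_Kf$. On an $L$-good interval $J$ we have $w_{N'}\|u_{N'}\|_{V(J)}\le2\ep$ for all $N'\le L$. So \eqref{ML} and \eqref{env} give
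\begin{equation}\label{piece}
K^\sigma|P_K\cI f^L|_J\lesssim\ep^p\big((K/L)^{21/10}+(K/L)^{1/2}|J|\big).
\end{equation}

Fix $N$, and let $J_1,\dots,J_{n(N)}$ be its intervals. For $i<n(N)$, choose $K\le N$ with $K^\sigma|u_K|_{J_i}=\ep$. By \eqref{low}, $K\ge4pN_*$. For $L\le N$ we apply \eqref{piece} on $J_i$ itself. For $L>N$, the partition associated with $L$ cuts $J_i$ into some number $\nu_i(L)$ of $L$-good pieces. We apply \eqref{piece} on each piece and use subadditivity. Since the lengths of the pieces add up to at most $1$, we obtain
\[
\ep\lesssim\ep^p\Big(1+\sum_{L>N}(N/L)^{21/10}\nu_i(L)\Big).
\]
Summing over $i$ and using $\sum_i\nu_i(L)\le n(N)+n(L)$, we find that
\begin{equation}\label{rec}
n(N)\le1+C\ep^k\sum_{L\ge N}(N/L)^{21/10}n(L).
\end{equation}

Put $n^*(N)=\sup_{L\ge N}(N/L)^{41/20}n(L)$, which is finite by \eqref{apriori}. As $21/10>41/20$, \eqref{rec} gives $n(N)\le1+C\ep^kn^*(N)$. We apply this at every $L\ge N$, and note that $(N/L)^{41/20}n^*(L)\le n^*(N)$. It follows that $n^*(N)\le1+C\ep^kn^*(N)$. For small $\ep$ this forces $n(N)\le n^*(N)<2$, so $n(N)=1$.
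\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u$ and $v$ be two such solutions. By weak continuity, there is a largest $t_0$ such that they agree on $[0,t_0]$. Suppose that $t_0<T$, and translate time so that $t_0=0$. Choose $N_*$ so that both solutions satisfy \eqref{Nstar}. On a sufficiently short interval, Proposition \ref{count} and Corollary \ref{cor} apply. Since $u-v=\cI(u^p-v^p)$, they give
\[
\|u-v\|_{X^\infty}\le pC_1(2\ep)^k\|u-v\|_{X^\infty}<\infty .
\]
For small $\ep$, this means that $u=v$ on that interval, which is a contradiction.

A bound in $H^s$ with $s>\sigma$ implies \eqref{tail}. If $k=2$, the scaling multiplies the $\dot H^{1/4}$ norm by $\lambda^{1/4}$. So any two solutions bounded in $H^{1/4}$ satisfy \eqref{tail} after rescaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A continuous curve in $H^s$ has compact image in $H^\sigma$, so it satisfies \eqref{tail} for large $N_0$. Thus (i) follows from Theorem \ref{thm2}.

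For (ii), note that $w_K\le K^s$, and that $w_K\to0$ for each $K$ as $N_*\to\infty$. Hence $\|U(t)u_0\|_{X^2}\to0$ as $N_*\to\infty$. If $s>\sigma$, the convergence is uniform on bounded subsets of $H^s$, because $w_K\le N_*^{-\min(\kappa/2,\,s-\sigma)}K^s$. By Corollary \ref{cor}, for large $N_*$ and $T\le T_0$, the map $u\mapsto U(t)u_0+\cI(u^p)$ is a contraction on a small ball of $X^2$, and the same is true for nearby data. The map is polynomial, so its fixed point is analytic in $u_0$. The fixed point lies in $C(I;H^s)\cap L^p(I\times\R^2)$ and is therefore a weak solution.
\end{proof}

\section{Nonuniqueness below the critical index}\label{nonunique}

In this section $k\ge3$, $0\le s<1-2/k$ and $\Omega=(0,T)\times\R^2$. We fix $\alpha$ with
\begin{equation}\label{alpha}
\frac2k<\alpha<1-s .
\end{equation}
The perturbations will have width $1/N$ and height $N^\alpha$. The first inequality in \eqref{alpha} makes the nonlinear term dominate the dispersion, and the second makes them small in $H^s$. The symbols $\nabla$ and $\Delta$ refer to $(x,y)$ only, and cubes have edges parallel to the axes.

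\subsection{Auxiliary results}

\begin{lemma}\label{block}
Let $D\subset\R^3$ be a closed cube, $\lambda>0$ and $M\ge1$. For large $N$, put $h=N^{\alpha-1}$ and $v=MN^{\alpha k}$. There is a smooth function $\Psi$ such that, with $W=\Psi_x$, the following hold on $D$.
\begin{itemize}
\item[(a)] $\Psi_t=\lambda-vW$ and $0<W\le C_0N^\alpha$, where $C_0$ is an absolute constant.
\item[(b)] $|\Psi|\lesssim h$, and $|\nabla^j\Psi|+|\nabla^jW|\lesssim N^jW$ for $j=1,2$.
\item[(c)] The $L^2$ norm of $W$ on each time slice of $D$ is $O(h)$, and $\int_DW\lesssim1/v$.
\item[(d)] For each cube $D'\subset D$, $\liminf_{N\to\infty}\int_{D'}W^p\ge c_0\lambda|D'|/M$, where $c_0=c_0(k)>0$.
\end{itemize}
The implicit constants are independent of $N$.
\end{lemma}

\begin{proof}
For $\Lambda\ge1$, let $g_\Lambda(z)=\sum_{n\in\mathbb Z}\sech(z-n\Lambda)$. Uniformly in $\Lambda$, we have $0<g_\Lambda\lesssim1$ and $|g_\Lambda'|+|g_\Lambda''|\lesssim g_\Lambda$. The integral of $g_\Lambda$ over a period is $\pi$. Take $\Lambda=\pi(1+\pi)hv/\lambda$. Then $\Lambda/N\to\infty$, because $\alpha p>2$. Define two staircase functions
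\[
S(z)=\int_0^zg_\Lambda=\frac{\pi z}\Lambda+O(1),\qquad \Sigma(z)=z+\int_0^{Nz}g_N=(1+\pi)z+O(1),
\]
and set
\[
\Psi=\lambda t-hS(\Phi),\qquad \Phi=Ny+\Sigma(vt-x).
\]
Then $W=h\,g_\Lambda(\Phi)\,\Sigma'(vt-x)$. The function $\Sigma'$ has period $1$, and
\[
1\le\Sigma'\lesssim N,\qquad |\Sigma''|\lesssim N\Sigma',\qquad |\Sigma'''|\lesssim N^2\Sigma' .
\]
This gives (a) and the derivative bounds in (b). By the choice of $\Lambda$, on $D$ we have $hS(\Phi)=\lambda t+O(hN/\Lambda)+O(h)$, so $|\Psi|\lesssim h$.

Over bounded ranges of $y$ and $x$, we have $\int g_\Lambda(\Phi)^2\,dy\lesssim1/N$, since $N\le\Lambda$, and $\int\Sigma'(vt-x)^2\,dx\lesssim N$. This proves the first part of (c). The second follows by integrating $vW=\lambda-\Psi_t$.

For (d), fix $(x,y)$ and use $\Phi$ as the time variable:
\[
\int W^p\,dt=\frac{h^p}v\int g_\Lambda(\Phi)^p(\Sigma')^k\,d\Phi .
\]
As a function of $\Phi$, $\Sigma'$ has period $1+\pi$. It exceeds $N/2$ whenever $vt-x$ is within $1/N$ of an integer, hence on a set of $\Phi$-measure at least $1$ in each period. So each interval $|\Phi-n\Lambda|\le3$ contributes at least $c(k)h^pN^k/v=c(k)h/M$. A time interval of length $\ell$ contains $\lambda\ell/(\pi h)+O(1)$ of these intervals. Since $h\to0$, (d) follows.
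\end{proof}

A \emph{subsolution} is a pair $(u,R)$ of smooth functions on $\Omega$ such that
\begin{equation}\label{sub}
u_t+\partial_x(\Delta u+u^p+R)=0,\qquad R>0 .
\end{equation}

\begin{proposition}\label{step}
There is $c=c(k)\in(0,1)$ with the following property. Let $\omega>0$ be smooth on $\Omega$, let $(u,R)$ be a subsolution with $E=\int_\Omega\omega R<\infty$, and let $\delta>0$. Then there is a subsolution $(u+w,R')$ with $w\in C_c^\infty(\Omega)$ and
\[
\sup_t\|w(t)\|_{H^s}\le\delta,\qquad \int_\Omega\omega R'\le(1-c)E,\qquad \int_\Omega\omega|w|^p\le2E .
\]
\end{proposition}

\begin{proof}
Approximating $E$ by Riemann sums, we find finitely many disjoint closed cubes $D_i\subset\Omega$, closed cubes $D_i'$ in their interiors, and numbers $\lambda_i>0$, such that
\begin{equation}\label{cubes}
R\ge2\lambda_i\ \text{ on }D_i,\qquad \sum_i\lambda_i|D_i'|\min_{D_i'}\omega\ge E/4 .
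\end{equation}
We work in one cube and omit the index. Let $m$ be a large integer, and let $\chi=\chi_0^m$, where $\chi_0$ is smooth, supported in the interior of $D$, equal to $1$ near $D'$, and $0\le\chi_0\le1$. The derivatives of $\chi$ of order at most three are $O(\chi^{1-3/m})$. With $\Psi$ from Lemma \ref{block}, put
\[
\psi=\chi\Psi,\qquad w=\psi_x=\chi W+\chi_x\Psi,\qquad R'=R-\psi_t-\Delta w-\big((u+w)^p-u^p\big).
\]
Then $(u+w,R')$ satisfies the equation in \eqref{sub}. Below, $C$ is independent of $N$, and $o(1)$ refers to $N\to\infty$.

\emph{Size in $H^s$.} By (b) and (c), $\|w(t)\|_2\le Ch$ and $\|\nabla w(t)\|_2\le CNh$. Hence $\|w(t)\|_{H^s}\le CN^{\alpha-1+s}$, which tends to $0$ by \eqref{alpha}.

\emph{Positivity.} By (a) and (b), on $D$ we have
\begin{align*}
-\psi_t&\ge-\lambda+v\chi W-Ch,\\
|\Delta w|&\le CN^2\chi^{1-3/m}W+Ch,\\
|(u+w)^p-u^p|&\le C_2N^{\alpha k}\chi W+C\chi W+Ch,
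\end{align*}
where $C_2\ge1$ depends only on $k$. In the second line we used that each third-order derivative of $\Psi$ occurring in $\Delta\psi_x$ is a second-order derivative of $W$. Choose $M=2C_2$. For large $N$,
\[
R'\ge\lambda+W\Big(\frac v4\chi-CN^2\chi^{1-3/m}\Big)-Ch .
\]
The bracket is nonnegative unless $\chi^{3/m}\le4CN^2/v$. In that case the middle term is at least $-CN^{2+\alpha}(N^2/v)^{m/3-1}$. Since $\alpha k>2$, this tends to $0$ if $m$ is large enough in terms of $\alpha$ and $k$. Thus $R'\ge\lambda-o(1)>0$ on $D$.

\emph{Decrease of the defect.} By (a) and (c), $\int_DW^j\le CN^{\alpha(j-1)}/v$, which tends to $0$ for $1\le j\le k$. So $\int|w|^j\to0$ for these $j$. Also $w\ge-Ch$, so $w^p-|w|^p\to0$ uniformly. Finally, $\psi\to0$ uniformly, so $\int\omega(\psi_t+\Delta\psi_x)\to0$ after an integration by parts.

We now add the perturbations from all the cubes. The preceding facts give
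\[
\int_\Omega\omega R'=E-\int_\Omega\omega|w|^p+o(1).
\]
Since $R'>0$, this shows that $\int_\Omega\omega|w|^p\le2E$ for large $N$. On $D_i'$ we have $w=W$, so (d) and \eqref{cubes} give $\liminf\int_\Omega\omega|w|^p\ge c_0E/(4M)$. The proposition follows with $c=\min\{1/2,\,c_0/(8M)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(u^{(0)},R^{(0)})$ be a subsolution such that $u^{(0)}$ extends to an element of $C([0,T];H^s)$. Choose a smooth $\omega>0$ with $E=\int_\Omega\omega R^{(0)}<\infty$. Repeated use of Proposition \ref{step} gives subsolutions $(u^{(j)},R^{(j)})$ such that $w^{(j)}=u^{(j+1)}-u^{(j)}\in C_c^\infty(\Omega)$ and
\[
\sup_t\|w^{(j)}(t)\|_{H^s}\le2^{-j-2}\delta,\qquad \int_\Omega\omega R^{(j)}\le(1-c)^jE,\qquad \int_\Omega\omega|w^{(j)}|^p\le2(1-c)^jE .
\]
The series $\sum_jw^{(j)}$ converges in $C([0,T];H^s)$ and in $L^p(\Omega,\omega)$, and $R^{(j)}\to0$ in $L^1_{\rm loc}(\Omega)$. So $u=\lim u^{(j)}$ belongs to $L^p_{\rm loc}(\Omega)$, and we may pass to the limit in \eqref{sub}. Thus $u$ is a weak solution. It is within $\delta/2$ of $u^{(0)}$ in $C([0,T];H^s)$, and it agrees with $u^{(0)}$ at $t=0$ and $t=T$. It remains to choose the initial subsolution.

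For (i), take a locally finite smooth partition of unity $(\theta_i)$ on $(0,T)$, with compact supports so small that there are $g_i\in C_c^\infty(\R^2)$ satisfying
\[
\|g_i-\bar u(t)\|_{H^s}\le\tfrac12\delta\min\{1,t,T-t\}\qquad\text{on the support of }\theta_i .
\]
Then $u^{(0)}=\sum_i\theta_i(t)g_i$ is within $\delta/2$ of $\bar u$, and it extends continuously to $[0,T]$ with the same endpoint values as $\bar u$. Put
\[
R^{(0)}=\beta(t)-\int_{-\infty}^xu^{(0)}_t\,dx'-\Delta u^{(0)}-(u^{(0)})^p .
\]
The last three terms are bounded in $(x,y)$, locally uniformly in $t\in(0,T)$. So $R^{(0)}>0$ for a suitable smooth $\beta$, and \eqref{sub} holds.

For (ii), let $b=\sech x\,\sech y$, and choose $C_3$ with $|\Delta b_x|+|b_x|^p\le C_3b$. Let $\gamma(t)=\gamma_0te^{C_3t}$, with $\gamma_0>0$ so small that $\gamma\le1$ on $[0,T]$, and put
\[
u^{(0)}=-\gamma b_x,\qquad R^{(0)}=\gamma'b+\gamma\Delta b_x-(u^{(0)})^p .
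\]
This is a subsolution, since $R^{(0)}\ge(\gamma'-C_3\gamma)b>0$. As $R^{(0)}\in L^1(\Omega)$, we may take $\omega=1$, and then $u\in L^p(\Omega)$. Finally, $u(0)=0$ and $u(T)=-\gamma(T)b_x\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H. A. Biagioni and F. Linares, Well-posedness results for the modified Zakharov-Kuznetsov equation, in \emph{Nonlinear Equations: Methods, Models and Applications}, Birkh\"auser, Basel, 2003, 181--189.

\bibitem{BCK} E. Bru\`e, M. Colombo, and A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, preprint (2024).

\bibitem{BV} T. Buckmaster and V. V\'icol, Nonuniqueness of weak solutions to the Navier-Stokes equation, \emph{Ann. of Math.} {\bf189} (2019), 101--144.

\bibitem{CL} A. Cheskidov and X. Luo, Sharp nonuniqueness for the Navier-Stokes equations, \emph{Invent. Math.} {\bf229} (2022), 987--1054.

\bibitem{Ch} M. Christ, Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation, preprint (2005).

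\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} {\bf170} (2009), 1417--1436.

\bibitem{Do} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$, \emph{J. Amer. Math. Soc.} {\bf25} (2012), 429--463.

\bibitem{Fa} A. V. Faminskii, The Cauchy problem for the Zakharov-Kuznetsov equation, \emph{Differ. Equ.} {\bf31} (1995), 1002--1012.

\bibitem{FLP} L. G. Farah, F. Linares, and A. Pastor, A note on the 2D generalized Zakharov-Kuznetsov equation: local, global, and scattering results, \emph{J. Differential Equations} {\bf253} (2012), 2558--2571.

\bibitem{Fr} J. Franke, On the spaces $F^s_{pq}$ of Triebel-Lizorkin type: pointwise multipliers and spaces on domains, \emph{Math. Nachr.} {\bf125} (1986), 29--68.

\bibitem{Gr} A. Gr\"unrock, On the generalized Zakharov-Kuznetsov equation at critical regularity, arXiv:1509.09146.

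\bibitem{GH} A. Gr\"unrock and S. Herr, The Fourier restriction norm method for the Zakharov-Kuznetsov equation, \emph{Discrete Contin. Dyn. Syst.} {\bf34} (2014), 2061--2068.

\bibitem{HHK} M. Hadac, S. Herr, and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf26} (2009), 917--941.

\bibitem{Ka} T. Kato, On nonlinear Schr\"odinger equations. II. $H^s$-solutions and unconditional well-posedness, \emph{J. Anal. Math.} {\bf67} (1995), 281--306.

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle, \emph{Comm. Pure Appl. Math.} {\bf46} (1993), 527--620.

\bibitem{Ki} S. Kinoshita, Well-posedness for the Cauchy problem of the modified Zakharov-Kuznetsov equation, \emph{Funkcial. Ekvac.} {\bf65} (2022), 139--158.

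\bibitem{KT} H. Koch and D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, \emph{Comm. Pure Appl. Math.} {\bf58} (2005), 217--284.

\bibitem{KTz} H. Koch and N. Tzvetkov, On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$, \emph{Int. Math. Res. Not.} (2003), 1449--1464.

\bibitem{KOY} S. Kwon, T. Oh, and H. Yoon, Normal form approach to unconditional well-posedness of nonlinear dispersive PDEs on the real line, \emph{Ann. Fac. Sci. Toulouse Math.} {\bf29} (2020), 649--720.

\bibitem{LP0} F. Linares and A. Pastor, Well-posedness for the two-dimensional modified Zakharov-Kuznetsov equation, \emph{SIAM J. Math. Anal.} {\bf41} (2009), 1323--1339.

\bibitem{LP} F. Linares and A. Pastor, Local and global well-posedness for the 2D generalized Zakharov-Kuznetsov equation, \emph{J. Funct. Anal.} {\bf260} (2011), 1060--1085.

\bibitem{MS} S. Modena and G. Sattig, Convex integration solutions to the transport equation with full dimensional concentration, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf37} (2020), 1075--1108.

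\bibitem{MPV} L. Molinet, D. Pilod, and S. Vento, Unconditional uniqueness for the modified Korteweg-de Vries equation on the line, \emph{Rev. Mat. Iberoam.} {\bf34} (2018), 1563--1608.

\bibitem{RV} F. Ribaud and S. Vento, A note on the Cauchy problem for the 2D generalized Zakharov-Kuznetsov equations, \emph{C. R. Math. Acad. Sci. Paris} {\bf350} (2012), 499--503.

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, On three-dimensional solitons, \emph{Sov. Phys. JETP} {\bf39} (1974), 285--286.

\bibitem{Zh} Y. Zhou, Uniqueness of weak solution of the KdV equation, \emph{Int. Math. Res. Not.} (1997), 271--283.

\end{thebibliography}

\end{document}
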